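# Normal families of quasiregular mappings from one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher and Nicks characterized the relatively compact families of $K$-quasiregular mappings by a locally uniform Hölder condition with the sharp exponent $K^{1/(1-n)}$. Their proof quotes the distortion theorem of Martio, Rickman and Väisälä. We give a short proof that starts from the definition of quasiregularity and quotes no theorem about quasiregular mappings. The sharp exponent and the uniform constant both come from one differential inequality, which follows from the classical isoperimetric inequality.

## 1. The theorem

Throughout, $n\ge2$, $K\ge1$, and
$$\alpha=K^{1/(1-n)},\qquad p=\frac n{n-1}.$$
We write $B(z,r)$ for an open Euclidean ball, $B_r=B(0,r)$, and $b$ for the volume of $B_1$. For a matrix $A$, the operator norm is $|A|$ and the adjugate is $\operatorname{adj}A$, so that $A\operatorname{adj}A=(\det A)I$.

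A continuous map $f\in W^{1,n}_{\rm loc}(U,\mathbb R^n)$ on a domain $U\subset\mathbb R^n$ is *$K$-quasiregular* if, almost everywhere,
$$|Df|^n\le KJ_f\qquad\text{and}\qquad J_f\le K\min_{|h|=1}|Df\,h|^n. \tag{1}$$
These are the *outer* and *inner* distortion inequalities. By the chain rule they are invariant under orientation-preserving Möbius changes of coordinates in source and target. Such coordinates are used to define $K$-quasiregular maps between domains in $S^n=\mathbb R^n\cup\{\infty\}$.

A *conformal metric* on a domain $X\subset S^n$ is a positive continuous multiple of the spherical line element. Its distance $d_X$ is the infimum of the lengths of paths in $X$. The space $C(X,Y)$ carries the metrizable topology of locally uniform convergence.

**Theorem** (Fletcher–Nicks [FN, Theorem 3.7]). *Let $X,Y\subset S^n$ be domains with conformal metrics, the metric on $Y$ being complete. A family $\mathcal F$ of $K$-quasiregular maps $X\to Y$ is relatively compact in $C(X,Y)$ if and only if both of the following hold.*

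*(i) Every point of $X$ has a neighbourhood $U$ and a constant $L$ such that*
$$d_Y(f(x),f(y))\le L\,d_X(x,y)^\alpha\qquad(x,y\in U,\ f\in\mathcal F).$$

*(ii) For some $x_0\in X$, the orbit $\mathcal F(x_0)=\{f(x_0):f\in\mathcal F\}$ is relatively compact in $Y$.*

*In particular, if $Y=S^n$ with the spherical metric, then $\mathcal F$ is normal if and only if (i) holds.*

The exponent is sharp, because $x\mapsto x|x|^{\alpha-1}$ is $K$-quasiregular.

### Previous proofs

Miniowitz [Mi, Theorem 1] proved the case of spherical metrics. Beardon and Minda [BM] developed the Lipschitz version for holomorphic maps and conformal metrics. The difficult point in the Theorem is a uniform Hölder estimate with exponent $\alpha$ for bounded maps. There are two standard approaches to such estimates.

*The capacity method* of Martio, Rickman and Väisälä [MRV], [Ri, Theorem III.1.11] gives the exponent $\alpha$, and this is the result quoted in [FN]. Its proof uses the capacity inequality for quasiregular maps and estimates for the extremal Grötzsch ring. The capacity inequality depends on Reshetnyak's theorem that nonconstant quasiregular maps are discrete and open. In [Ri] it also uses path lifting and Poletsky's inequality.

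*The isoperimetric method* of Morrey [Mo] and Reshetnyak [Re, §II.1] is much more elementary. In its usual form it gives the exponent $1/K$; see [OP, §5] and [KO, §3]. That is too weak for the Theorem whenever $n\ge3$ and $K>1$. The recent isoperimetric treatment of normality for quasiregular curves in [IP] likewise uses only the outer inequality.

### What is new

The contribution is the proof. It differs from the arguments above in three ways.

1. The usual isoperimetric argument replaces $|\operatorname{adj}Df|$ by $|Df|^{n-1}$. We keep the adjugate and apply the inner inequality to it. This gives exactly $\alpha$, so discreteness, openness, path lifting, moduli, capacities and extremal rings are all unnecessary.
2. For a bounded map, the same computation gives a superlinear term that bounds the energy. No separate Caccioppoli estimate is needed.
3. The passage to families uses one convergent subsequence and one connectedness argument. It needs neither the local-to-compact Hölder estimate [FN, Proposition 2.6] nor the compactness of closed balls in $Y$.

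I know of no earlier proof of the Theorem along these lines, although the ingredients are classical. The counting argument in Lemma 1 is the standard proof of the isoperimetric inequality for mappings [Re, Lemma II.1.2], [OP, §3], with one use of Jensen's inequality added. The adjugate form of the inner inequality is standard [IM]. The use of a superlinear differential inequality goes back to Ahlfors's length–area method. Betsakos [Be] proved a related monotonicity theorem, with exponent $n\alpha$, for the volume of the image counted without multiplicity.

### Tools

We use mollification, the area formula for smooth maps, the divergence theorem, the Arzelà–Ascoli theorem, and the following two textbook facts.

**Piola's identity.** For smooth $\mathbb R^n$-valued maps $g$ and $v$,
$$\operatorname{div}\big[(\operatorname{adj}Dg)(v\circ g)\big]=\big((\operatorname{div}v)\circ g\big)J_g. \tag{P}$$
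This follows from the chain rule, since the columns of $\operatorname{adj}Dg$ are divergence free [Ev, §8.1.4].

**The Euclidean isoperimetric inequality.** Let $u\in L^1(\mathbb R^n)$ have bounded support. Suppose that $\int u\operatorname{div}v\le P$ for all $v\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ with $|v|\le1$. Then
$$n\,b^{1/n}\|u\|_p\le P. \tag{I}$$
This is the inequality $nb^{1/n}\|u\|_p\le\|\nabla u\|_1$ of [FF], [Zi, §2.7], applied to the mollifications of $u$.

## 2. The differential inequality

The first lemma does not involve quasiregularity.

**Lemma 1.** *Let $f:B_4\to B_1$ belong to $W^{1,n}_{\rm loc}$, let $z\in B_1$, and put*
$$V(r)=\frac1b\int_{B(z,r)}J_f .$$
*Then for almost every $r\in(0,3)$,*
$$\max\{|V(r)|,\,|V(r)|^p\}\le\frac r{nb}\int_{\partial B(z,r)}|\operatorname{adj}Df|^p. \tag{2}$$

*Proof.* Suppose first that $f$ is smooth. Fix $r$, write $S=\partial B(z,r)$, and count preimages with sign:
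$$N(y)=\sum_{x\in B(z,r),\ f(x)=y}\operatorname{sgn}J_f(x).$$
By the area formula, $N$ is defined almost everywhere and is integrable, and
$$\int hN=\int_{B(z,r)}(h\circ f)J_f$$
for every continuous $h$. Since $N$ vanishes outside $B_1$, the number $V(r)$ is the mean of $N$ over $B_1$. Hence
$$\max\{|V(r)|,\,|V(r)|^p\}\le\frac1b\int|N|^p. \tag{3}$$
The bound for $|V|$ holds because $N$ is integer valued, so that $|N|\le|N|^p$. The bound for $|V|^p$ is Jensen's inequality.

For a smooth field $v$ with $|v|\le1$, the identity (P) and the divergence theorem give
$$\int N\operatorname{div}v=\int_{B(z,r)}\operatorname{div}\big[(\operatorname{adj}Df)(v\circ f)\big]\le\int_S|\operatorname{adj}Df|.$$
Apply (I), and then Hölder's inequality on $S$, whose area is $nbr^{n-1}$:
$$\int|N|^p\le\frac1{n^pb^{p-1}}\Big(\int_S|\operatorname{adj}Df|\Big)^p\le\frac rn\int_S|\operatorname{adj}Df|^p.$$
Together with (3), this proves (2) for smooth $f$.

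For general $f$, take mollifications $f_k$. They are smooth near $\overline{B(z,3)}$, take values in $B_1$, and satisfy $Df_k\to Df$ in $L^n(B(z,3))$. The functions $\det A$ and $|\operatorname{adj}A|^p$ are continuous and at most $|A|^n$ in absolute value. Therefore $J_{f_k}\to J_f$ and $|\operatorname{adj}Df_k|^p\to|\operatorname{adj}Df|^p$ in $L^1(B(z,3))$. So the left side of (2) converges for every $r$. By Fubini's theorem, the right side converges for almost every $r$ along a subsequence. ∎

**Lemma 2.** *If $f:B_4\to B_1$ is $K$-quasiregular, then*
$$|f(x)-f(y)|\le C|x-y|^\alpha\qquad(x,y\in B_{1/2}),$$
*where $C=(1+2/\alpha)K^{2/n}$.*

*Proof.* Consider a point where (1) holds. If $J_f>0$ and $\ell$ is the least singular value of $Df$, then
$$|\operatorname{adj}Df|^n=J_f^n/\ell^n\le KJ_f^{n-1}.$$
If $J_f=0$, then $Df=0$. In both cases $|\operatorname{adj}Df|^p\le J_f/\alpha$.

Fix $z\in B_1$. The function $V$ of Lemma 1 is nonnegative, nondecreasing and absolutely continuous, with $V'(r)=b^{-1}\int_{\partial B(z,r)}J_f$ almost everywhere. Thus (2) gives
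$$\boxed{\;rV'(r)\ge n\alpha\max\{V(r),\,V(r)^p\}\;}\qquad\text{for a.e. } r\in(0,3). \tag{4}$$

We claim that
$$V(t)\le Kt^{n\alpha}\qquad(0<t\le1). \tag{5}$$
We may assume $V(t)>0$. The first term in (4) gives $(\log V)'\ge n\alpha/r$ on $[t,1]$, so
$$V(t)\le t^{n\alpha}V(1).$$
The second term gives $-(V^{1-p})'\ge(p-1)n\alpha/r\ge\alpha/r$ on $[1,3]$, so
$$V(1)^{1-p}\ge\alpha\log3\ge\alpha=K^{1-p}.$$
Hence $V(1)\le K$, and (5) follows.

We finish with Morrey's averaging argument. For $z\in B_1$ and $0<t<1$, let
$$M(z,t)=\frac1b\int_{B_1}f(z+tw)\,dw .$$
This function is $C^1$ and may be differentiated under the integral sign. Indeed, this is clear for smooth $f$, and the resulting formulas converge locally uniformly under mollification. So $|\partial_tM|$ and $|D_zM|$ are each at most the mean of $|Df|$ over $B(z,t)$. By Hölder's inequality, (1) and (5), that mean is at most
$$\big(Kt^{-n}V(t)\big)^{1/n}\le K^{2/n}t^{\alpha-1}.$$
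Also $M(z,t)\to f(z)$ as $t\to0$, because $f$ is continuous. For distinct $x,y\in B_{1/2}$ and $\delta=|x-y|<1$, it follows that
$$
\begin{aligned}
|f(x)-f(y)|&\le|f(x)-M(x,\delta)|+|M(x,\delta)-M(y,\delta)|+|M(y,\delta)-f(y)|\\
&\le K^{2/n}\Big(\delta\cdot\delta^{\alpha-1}+2\int_0^\delta t^{\alpha-1}\,dt\Big)=C\delta^\alpha. \qquad\blacksquare
\end{aligned}
$$

## 3. Proof of the Theorem

In Möbius coordinates a conformal metric has the form $\tau(x)|dx|$, with $\tau$ positive and continuous. If its domain contains $\overline{B_R}$, then $\Lambda^{-1}\le\tau\le\Lambda$ on $\overline{B_R}$ for some $\Lambda$. For $x,y\in B_R$, its distance $d$ therefore satisfies
$$\Lambda^{-1}\min\{|x-y|,\,R-|x|\}\le d(x,y)\le\Lambda|x-y|. \tag{6}$$
The upper bound comes from the segment $[x,y]$. For the lower bound, a path from $x$ to $y$ either stays in $B_R$ or has Euclidean length at least $R-|x|$ before it first leaves. The lower bound thus also holds for $y\notin B_R$. In particular, $d$ induces the usual topology.

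**Necessity.** Let $\mathcal F$ be relatively compact. Evaluation at a point is continuous on $C(X,Y)$, so (ii) holds.

Suppose that (i) fails at $a\in X$. Then there are $f_j\in\mathcal F$ and $x_j,y_j\to a$ with
$$d_Y(f_j(x_j),f_j(y_j))>j\,d_X(x_j,y_j)^\alpha. \tag{7}$$
Passing to a subsequence, we may assume that $f_j\to f$ in $C(X,Y)$.

Choose Möbius coordinates in the target with $f(a)=0$ and $\overline{B_1}\subset Y$. Then choose Möbius coordinates in the source with $a=0$, $\overline{B_4}\subset X$ and $f(\overline{B_4})\subset B_1$. Since $f(\overline{B_4})$ is compact, uniform convergence gives $f_j(B_4)\subset B_1$ for large $j$. Also $x_j,y_j\in B_{1/2}$ for large $j$. By Lemma 2, and by (6) in both $X$ and $Y$,
$$d_Y(f_j(x_j),f_j(y_j))\le\Lambda_YC|x_j-y_j|^\alpha\le\Lambda_YC\Lambda_X^\alpha\,d_X(x_j,y_j)^\alpha .$$
The constants do not depend on $j$, which contradicts (7).

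**Sufficiency.** By (i), $\mathcal F$ is equicontinuous. Let $G$ be the set of $x\in X$ for which $\mathcal F(x)$ is relatively compact in $Y$. By (ii), $G$ is nonempty.

*The set $G$ is open.* Let $x\in G$. Since $Y$ is locally compact, some $\varepsilon$-neighbourhood of $\mathcal F(x)$ is relatively compact in $Y$. By equicontinuity, it contains $\mathcal F(x')$ for all $x'$ near $x$.

*The set $G$ is closed in $X$.* Let $x\in X$ be a limit of points of $G$, and let $\varepsilon>0$. By equicontinuity, $\mathcal F(x)$ lies in the $\varepsilon$-neighbourhood of a totally bounded set $\mathcal F(x')$ with $x'\in G$. As $\varepsilon$ is arbitrary, $\mathcal F(x)$ is totally bounded. It is then relatively compact, because $Y$ is complete.

Since $X$ is connected, $G=X$. So $\mathcal F$ is equicontinuous and all its orbits are relatively compact. By the Arzelà–Ascoli theorem, $\mathcal F$ is relatively compact in $C(X,Y)$.

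Finally, if $Y=S^n$, then (ii) is automatic, and normality means relative compactness in $C(X,S^n)$. This gives the last assertion. ∎

**Remark.** The capacity method gives Lemma 2 with a constant independent of $K$, whereas our constant depends on $K$. This does not affect the Theorem, in which $K$ is fixed and $L$ may depend on $\mathcal F$.
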